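\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\lgrad}{\nabla_{\!\log}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\tl}[1]{\widetilde{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Critical Points at Infinity in Analytic Combinatorics, \\
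Rational Hyperplane Arrangements \\
and Euler Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Morse-theoretic method for the coefficients of a rational
function in $d$ variables assumes that the direction under study
carries no critical point at infinity. We determine the directions
in which this assumption fails, for arbitrary denominators. They
form a finite union of rational linear subspaces, and the height
stays bounded at every critical point at infinity. This answers two
questions studied by Gillen. The hyperplanes which occur are
described by the Euler characteristics of the fibers of monomials,
and we bound their number and their normal vectors to the optimal
order. As an application, if the denominator has degree at most $D$,
the Cauchy integral localizes at finitely many points in every
direction satisfying no integer linear relation with coefficients of
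size at most $D^{d-1}$, however singular the pole variety is.
\end{abstract}

\section{Introduction}\label{sec:1}

Analytic combinatorics in several variables extracts the asymptotics
of the coefficients of a multivariate generating function from the
geometry of its poles. For rational functions it has been developed
by Pemantle, Wilson, Baryshnikov, Melczer and many others (see
\cite{PWM24}). Its first step is topological: one pushes the cycle of
the Cauchy integral downward with respect to a height function until
it is stopped by critical points. Since the height function is not
proper, the cycle may instead escape to infinity at a finite height.
In \cite{BMP22}, Baryshnikov, Melczer and Pemantle introduced critical
points at infinity to describe this phenomenon. They showed that
stratified Morse theory applies in their absence, and that this
absence can be tested by computer algebra. Later Gillen \cite{Gil22}
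located the critical points at infinity of generic denominators. The
denominators arising in enumeration, however, are often far from
generic. In this paper we treat all of them.

\medskip
We start with the definitions. Let $T=(\CC^*)^d$ ($d\geq 2$) and
$Y=\CC^d$. For $v,r\in\CC^d$ set $\pair{v}{r}=\sum_i v_ir_i$ and
$v^{\perp}=\{r\in Y \mid \pair{v}{r}=0\}$. A linear subspace of $Y$ is
called rational if it is defined over $\QQ$. Let $P,Q$ be polynomials,
$Q\neq0$, and set $V=\{z\in T\mid Q(z)=0\}$ and $M=T\setminus V$. If a
torus $\Gamma=\{z\in T\mid |z_i|=R_i\}$ lies in $M$, the Laurent
expansion $P/Q=\sum_{n\in\ZZ^d}c_nz^n$ near $\Gamma$ is given by
\begin{equation}\label{eq:cauchy}
c_n=\frac{1}{(2\pi\sqrt{-1})^d}\int_{\Gamma}z^{-n}\,\frac{P(z)}{Q(z)}\,
\frac{dz_1\cdots dz_d}{z_1\cdots z_d}.
\end{equation}
When $n$ goes to infinity in a direction $r\in\RR^d\setminus\{0\}$,
the size of $z^{-n}$ is governed by the height function
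\begin{equation}
h_r(z):=-\sum_{i=1}^d r_i\log|z_i|.
\end{equation}
We have $dh_r=-{\rm Re}\,\omega_r$, where for any $r\in Y$ we set
$\omega_r:=\sum_i r_i\,dz_i/z_i$. The critical points of $h_r$ on a
stratum of $V$ are thus the zeros of the restriction of $\omega_r$
to it.

\begin{definition}[cf.\ \cite{BMP22}, \cite{Gil22}]\label{def:cpai}
Let $X\subset T$ be an irreducible closed subvariety. A critical point
at infinity of $X$ in the direction $r\in Y$ is a sequence
$(z^{(l)},r^{(l)})\in X_{\rm reg}\times Y$ such that $\omega_{r^{(l)}}$
vanishes on $T_{z^{(l)}}X$, the points $z^{(l)}$ leave every compact
subset of $T$, and $r^{(l)}\to r$. For real $r$ we say that it is
heighted if $h_r(z^{(l)})$ has a finite limit. We denote by
$\CA(X)\subset Y$ the set of the directions in which $X$ has a critical
point at infinity.
\end{definition}

Here approaching a coordinate hyperplane counts as going to infinity,
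so that no compactification has to be chosen. For an algebraic
stratification of $V$, the directions to be avoided are those in
$\CA(\overline{S})$ for some stratum $S$.

Two questions were studied in \cite{Gil22}: in which directions can
critical points at infinity occur, and are they always heighted? Under
conditions on $Q$ which hold generically, Gillen showed that they are
heighted and that their directions are parallel to faces of the Newton
polytope of $Q$. When these conditions fail, he analyzed the faces of
codimension one and two under a smoothness assumption, and found that
faces of codimension two can contribute further directions. As far as
we know, both questions have remained open in general. Our first
theorem answers them. Let $G_X=\{g\in T\mid gX=X\}$ be the stabilizer
of $X$ and $\mathfrak{g}_X\subset\CC^d$ its Lie algebra.

\begin{theorem}\label{th-A}
Let $X\subset T$ be any irreducible closed subvariety.
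\begin{enumerate}
\item[\rm{(i)}] If $G_X$ is finite, then $\CA(X)$ is equal to a finite
union of rational hyperplanes. If $G_X$ is infinite, then
$\CA(X)=\mathfrak{g}_X^{\perp}$.
\item[\rm{(ii)}] Along every critical point at infinity of $X$ in a real
direction $r$, the height $h_r$ is bounded. In particular, each of its
subsequences has a heighted subsequence.
\end{enumerate}
\end{theorem}

Hence, for every $Q$ and every algebraic stratification of $V$, the
directions carrying a critical point at infinity form a finite union of
proper rational subspaces. A direction whose coordinates are linearly
independent over $\QQ$ is never one of them.

The hyperplanes in (i) cannot be read off from the Newton polytope
(see Example \ref{ex:1}), but for smooth $X$ they can be read off from
the topology. In Section \ref{sec:3} we attach to each primitive vector
$v\in\ZZ^d$ a multiplicity $m_v\in\ZZ_{\geq0}$ so that $\CA(X)$ is the
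union of the hyperplanes $v^{\perp}$ with $m_v>0$. We set
\begin{equation}\label{eq:nu}
\nu_X(a):=\frac12\sum_v m_v\,|\pair{a}{v}| \qquad (a\in\RR^d).
\end{equation}
Then $\CA(X)\cap\RR^d$ is exactly the set where the piecewise linear
function $\nu_X$ is not differentiable.

\begin{theorem}\label{th-B}
Assume that $G_X$ is finite and $k=\dim X\geq1$.
\begin{enumerate}
\item[\rm{(i)}] If $X$ is smooth, then for $a\in\ZZ^d\setminus\CA(X)$
and general $t\in\CC^*$ we have
\begin{equation}
(-1)^{k-1}\chi\bigl(X\cap\{z^a=t\}\bigr)=\nu_X(a).
\end{equation}
\item[\rm{(ii)}] Suppose that the closure of $X$ in $\PP^d$ has degree
at most $D$, and set $\beta=D\,((d-k)D)^{k-1}$. Then every $v$ with
$m_v>0$ satisfies $\|v\|_{\infty}\leq\beta$. Moreover $\CA(X)$ consists
of at most $C_d\,\beta^{d/(d+1)}$ hyperplanes, where $C_d$ depends only
on $d$.
\end{enumerate}
\end{theorem}

For hypersurfaces we have $\beta=D^{d-1}$, and both bounds in (ii) have
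the optimal order in $D$ (see Example \ref{ex:2}).

When $V$ is singular, its strata may have degrees much larger than that
of $Q$. Our last theorem shows that the bound $D^{d-1}$ nevertheless
suffices for the deformation of the Cauchy integral. Its hypothesis
involves only the direction and the degree, and requires no computation
with $Q$. We endow $T$ with the metric $\sum_i|dz_i/z_i|^2$ and denote
its open balls by $B(p,\varrho)$.

\begin{theorem}\label{th-C}
Let $Q\neq0$ be any polynomial of degree at most $D$ $(D\geq1)$. Assume
that $r\in\RR^d$ satisfies
\begin{equation}\label{eq:nonres}
\pair{v}{r}\neq0\qquad\text{for all } v\in\ZZ^d \text{ with }
0<\|v\|_{\infty}\leq D^{d-1}.
\end{equation}
Then there is a finite set $Z_r\subset V$ with the following property.
For any $b\in\RR$ and $\varrho>0$ there exist $\e>0$ and a
diffeomorphism of $M$, isotopic to the identity, which carries
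$M\cap\{h_r\leq b+\e\}$ into
\begin{equation}\label{eq:target}
\{h_r\leq b-\e\}\ \cup\bigcup_{p\in Z_r,\ h_r(p)=b}B(p,\varrho).
\end{equation}
\end{theorem}

For instance, the single direction $(1,L,\ldots,L^{d-1})$ with
$L=D^{d-1}+1$ works for all denominators of degree at most $D$. The
consequence for the coefficients $c_n$ is given in Corollary
\ref{cor:coeff}.

\medskip
Let us explain the method and its relation to earlier work. We regard
$\CA(X)$ as the set over which the projection of a Lagrangian variety to
$Y$ is not proper. This is the multiplicative form of Broughton's
description \cite{Bro88} of tame polynomials by their linear
perturbations; for its Lagrangian formulation on affine varieties see
Takeuchi \cite[Section 3]{Tak22}. Our proof that this set is a
hypersurface follows Jelonek \cite{Jel93}. Its linearity comes from the
residues of the canonical $1$-form. The same mechanism underlies the
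rational slopes in the theory of Bernstein--Sato ideals (see Sabbah
\cite{Sab87} and Maisonobe \cite{Mai16}). In likelihood geometry, for
sch\"on very affine varieties, Sattelberger and van der Veer
\cite{SV23} described by tropical rays the hyperplanes along which
critical points escape. Theorem \ref{th-B} (i) is related to the
determinant formula of Loeser and Sabbah \cite{LS91} and to Esterov's
tropical characteristic classes \cite{Est18}. Our proofs do not use the
results of these papers. What we add is the exact description of
$\CA(X)$ for all $X$, the boundedness of the heights, the effective
bounds, and their application to arbitrary pole varieties.

\section{Logarithmic Conormal Varieties and Their Boundaries}\label{sec:2}

In this section we study the conormal variety of $X$ near the boundary
of $T$ and prove Theorem \ref{th-A} (ii). Here and in the next section
the torus may have any dimension. Let $X\subset T$ be an irreducible
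closed subvariety and set
\begin{equation}
\Lambda_X^{\circ}:=\{(z,r)\in X_{\rm reg}\times Y \mid
\omega_r|_{T_zX}=0\}.
\end{equation}
This is a vector bundle of rank $d-\dim X$ over $X_{\rm reg}$. Its
closure $\Lambda_X\subset T\times Y$ is therefore irreducible of
dimension $d$. Let $q:\Lambda_X\to Y$ be the projection. As the tangent
vectors of $\Lambda_X^{\circ}$ project to tangent vectors of $X$, we have
\begin{equation}\label{eq:theta}
\sum_{i=1}^d r_i\,\frac{dz_i}{z_i}=0\qquad\text{on }\Lambda_X^{\circ}.
\end{equation}

By a diagonal argument, $\CA(X)$ is closed, and it does not change if
the sequences in Definition \ref{def:cpai} are taken in $\Lambda_X$ or in
any dense subset of it. Moreover $r\notin\CA(X)$ if and only if there
are a neighborhood $\Omega$ of $r$ and a compact set $K\subset T$ such
that $q^{-1}(\Omega)\subset K\times\Omega$.

\begin{lemma}\label{lem:res}
Let $W$ be a normal variety birational to $\Lambda_X$ on which
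$r_1,\ldots,r_d$ are regular. For a prime divisor $E\subset W$ set
\begin{equation}
v_E:=(\ord_Ez_1,\ldots,\ord_Ez_d)\in\ZZ^d.
\end{equation}
Then the function $\pair{v_E}{r}$ vanishes on $E$.
\end{lemma}

\begin{proof}
Near a general point of $E$ the variety $W$ is smooth, $E=\{\tau=0\}$
for a local coordinate $\tau$, and $z_i=u_i\tau^{v_{E,i}}$ with units
$u_i$. By \eqref{eq:theta},
\begin{equation}
\pair{v_E}{r}\,\frac{d\tau}{\tau}=-\sum_{i=1}^d r_i\,\frac{du_i}{u_i}.
\end{equation}
The right hand side is holomorphic, so $\tau$ divides $\pair{v_E}{r}$.
\end{proof}

\begin{proposition}\label{prop:bdry}
The set $\CA(X)$ is contained in a finite union of rational hyperplanes.
Along any critical point at infinity in a real direction $r$, the
function $h_r$ is bounded.
\end{proposition}

\begin{proof}
Let $\overline{\Lambda}$ be the closure of $\Lambda_X$ in
$(\PP^1)^d\times Y$. By Hironaka's theorem there is a proper birational
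morphism $W\to\overline{\Lambda}$ from a smooth variety such that the
preimage of $\overline{\Lambda}\setminus\Lambda_X$ is a simple normal
crossing divisor $E_1\cup\cdots\cup E_m$. The induced map
$\tl{q}:W\to Y$ is proper. On each $E_j$ some $z_i$ is identically $0$
or $\infty$, and hence $v_j:=v_{E_j}\neq0$.

Lift a critical point at infinity in a direction $r$ to a sequence in
$W$. By the properness of $\tl{q}$, each of its subsequences has a
further subsequence converging to a point $p\in\tl{q}^{-1}(r)$. The set
$J=\{j\mid p\in E_j\}$ is not empty, and Lemma \ref{lem:res} gives
\begin{equation}\label{eq:orth}
\pair{v_j}{r}=0\qquad(j\in J).
\end{equation}
Thus $\CA(X)\subset\bigcup_jv_j^{\perp}$.

Near $p$ we can write $z_i=u_i\prod_{j\in J}\tau_j^{v_{j,i}}$, where
$\tau_j$ is a local equation of $E_j$ and $u_i$ is a unit. If $r$ is
real, then outside the divisor we obtain from \eqref{eq:orth}
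\begin{equation}
h_r=-\sum_{i=1}^dr_i\log|u_i|-\sum_{j\in J}\pair{v_j}{r}\log|\tau_j|
=-\sum_{i=1}^dr_i\log|u_i|.
\end{equation}
This is bounded near $p$. So there is no subsequence along which
$|h_r|\to\infty$.
\end{proof}

\begin{lemma}\label{lem:dom}
If $G_X$ is finite, then $q$ is dominant. If $G_X$ is infinite, then
$\CA(X)=\mathfrak{g}_X^{\perp}$.
\end{lemma}

\begin{proof}
Suppose that $q$ is not dominant. Then its non-empty fibers are closed
algebraic subsets of $T$ of positive dimension, and so they are not
compact. Hence $q(\Lambda_X)\subset\CA(X)$. By Proposition
\ref{prop:bdry} and the irreducibility of $\Lambda_X$, we have
$q(\Lambda_X)\subset v^{\perp}$ for some $v\in\ZZ^d\setminus\{0\}$. This
means that the vector field $\sum_iv_iz_i\partial_{z_i}$ is tangent to
$X_{\rm reg}$. Therefore $G_X$ contains the one-parameter subgroup
defined by $v$, which proves the first assertion.

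Now let $G_X$ be infinite, with identity component $H$. The subvariety
$X'=X/H$ of the torus $T/H$ has finite stabilizer. The invariant
$1$-forms on $T/H$ are the $\omega_r$ with $r\in\mathfrak{g}_X^{\perp}$,
and $\Lambda_X$ is the preimage of $\Lambda_{X'}$ in
$T\times\mathfrak{g}_X^{\perp}$. By the first assertion, $q(\Lambda_X)$
is dense in $\mathfrak{g}_X^{\perp}$. The non-empty fibers of $q$ are
$H$-invariant and hence not compact. Thus
$q(\Lambda_X)\subset\CA(X)\subset\mathfrak{g}_X^{\perp}$, and we conclude
because $\CA(X)$ is closed.
\end{proof}

\section{The Arrangement of Critical Directions}\label{sec:3}

In this section we define the multiplicities $m_v$ and prove Theorem
\ref{th-A} (i). By Lemma \ref{lem:dom} we may assume that $G_X$ is finite.
Then the function field $\CC(\Lambda_X)$ is a finite extension of
$\CC(Y)$. We denote its degree by $N$ and its norm by $\Nm$. Fix a
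non-empty Zariski open set $Y_0\subset Y$ over which $q$ is a finite
unramified covering and such that $q^{-1}(Y_0)\subset\Lambda_X^{\circ}$.
For $a\in\ZZ^d$ and an indeterminate $t$ set
\begin{equation}
\Phi_a(t,r):=\Nm(t-z^a)\in\CC(Y)[t].
\end{equation}
For $r\in Y_0$ we have
\begin{equation}\label{eq:prod}
\Phi_a(t,r)=\prod_{(z,r)\in q^{-1}(r)}(t-z^a).
\end{equation}
Since $\Lambda_X$ is invariant under the scaling of $r$, the coefficients
of $\Phi_a$ are homogeneous of degree $0$.

Let $W\to Y$ be the normalization of $Y$ in $\CC(\Lambda_X)$. A prime
divisor $E\subset W$ maps onto a prime divisor of $Y$, and we denote by
$f_E$ the degree of this map. By Lemma \ref{lem:res}, if $v_E\neq0$ then
the image of $E$ is the hyperplane $v_E^{\perp}$.

\begin{definition}\label{def:mult}
For a primitive vector $v\in\ZZ^d$ we set
\begin{equation}
m_v:=\sum_{e\geq1}\ \sum_{E:\ v_E=ev}e\,f_E .
\end{equation}
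\end{definition}

Only finitely many $m_v$ are non-zero, because the $z_i$ have finitely
many zeros and poles on $W$. Note that $v$ and $-v$ are counted
separately. For $x\in\RR$ we write $x_+=\max(x,0)$.

\begin{proposition}\label{prop:norm}
We have $\sum_vm_vv=0$. For any $a\in\ZZ^d$ the function
\begin{equation}\label{eq:Psi}
\Psi_a(t,r):=\Phi_a(t,r)\prod_v\pair{v}{r}^{\,m_v(-\pair{a}{v})_+}
\end{equation}
is a polynomial in $(t,r)$. Its coefficients with respect to $t$ have no
common factor and are homogeneous of degree $\nu_X(a)$.
\end{proposition}

\begin{proof}
Let $Z\subset Y$ be a prime divisor. For non-zero $g\in\CC(\Lambda_X)$ we
have $\ord_Z\Nm(g)=\sum_{E\to Z}f_E\ord_Eg$. Taking $g=z^a$, we find
\begin{equation}\label{eq:horn}
\Nm(z^a)={\rm const}\cdot\prod_v\pair{v}{r}^{\,m_v\pair{a}{v}}.
\end{equation}
The left hand side has degree $0$ for every $a$, and so $\sum_vm_vv=0$.
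It follows that
\begin{equation}\label{eq:nu2}
\nu_X(a)=\sum_vm_v\pair{a}{v}_+=\sum_vm_v(-\pair{a}{v})_+ .
\end{equation}

Next extend $\ord_Z$ and $\ord_E$ to polynomials in $t$ by taking the
minimum over the coefficients. These Gauss extensions have the same
ramification indices and residue degrees as the original valuations, and
so the formula for the order of a norm remains valid. We obtain
\begin{equation}
\ord_Z\Phi_a=\sum_{E\to Z}f_E\min\bigl(0,\pair{a}{v_E}\bigr).
\end{equation}
This is zero unless $Z=v^{\perp}$ for a primitive $v$, and in that case
it is equal to $-m_v(-\pair{a}{v})_+-m_{-v}\pair{a}{v}_+$. Hence
$\ord_Z\Psi_a=0$ for all $Z$. This says that the coefficients of $\Psi_a$
are polynomials without common factor. Their degree is given by
\eqref{eq:nu2}.
\end{proof}

For $N=1$, the formula \eqref{eq:horn} is the Horn uniformization of
Kapranov \cite{Kap91} and Huh \cite{Huh14}. The next result, with Lemma
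\ref{lem:dom} and Proposition \ref{prop:bdry}, gives Theorem \ref{th-A}.

\begin{theorem}\label{thm:arr}
If $G_X$ is finite, then $\CA(X)=\bigcup_{m_v>0}v^{\perp}$.
\end{theorem}

\begin{proof}
Let $e_1,\ldots,e_d$ be the standard basis of $\ZZ^d$. If $r$ lies on
none of these hyperplanes, the coefficients of the monic polynomials
$\Phi_{\pm e_i}$ are regular at $r$ by Proposition \ref{prop:norm}. By
\eqref{eq:prod}, the functions $z_i^{\pm1}$ are then bounded on
$q^{-1}(\Omega\cap Y_0)$ for a neighborhood $\Omega$ of $r$. As
$q^{-1}(Y_0)$ is dense in $\Lambda_X$, we get $r\notin\CA(X)$.

Conversely let $m_v>0$ and take $a=-v$. By Proposition \ref{prop:norm},
some coefficient of $\Phi_a$ has a pole along $v^{\perp}$. It is
unbounded on $\Omega\cap Y_0$ for every open set $\Omega$ meeting
$v^{\perp}$. By \eqref{eq:prod} the function $z^a$ is unbounded on
$q^{-1}(\Omega)$, and hence $v^{\perp}\subset\CA(X)$.
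\end{proof}

In what follows we write
$\lgrad Q=(z_1\partial_{z_1}Q,\ldots,z_d\partial_{z_d}Q)$. If $X=\{Q=0\}$
with $Q$ irreducible, this vector spans the fiber of $\Lambda_X^{\circ}$
at each smooth point of $X$.

\begin{example}\label{ex:1}
Let $d=3$ and $Q=z_1+z_2+(1-z_3)^2$. The surface $X=\{Q=0\}\subset T$ is
smooth and $\lgrad Q=(z_1,z_2,-2z_3(1-z_3))$. Set
$\sigma=2r_1+2r_2+r_3$. For general $r$ there is exactly one point of $X$
at which $\lgrad Q$ is proportional to $r$, namely
\begin{equation}
z=\Bigl(-\frac{4r_1(r_1+r_2)}{\sigma^2},\
-\frac{4r_2(r_1+r_2)}{\sigma^2},\ \frac{r_3}{\sigma}\Bigr).
\end{equation}
Thus $m_v=1$ for $v=e_1,e_2,e_3,(-2,-2,-1),(1,1,0)$, and $m_v=0$
otherwise. The first four vectors are the facet normals of the Newton
polytope of $Q$. The last one gives the plane $r_1+r_2=0$, whose general
point is parallel to no proper face.
\end{example}

\section{Euler Characteristics of the Fibers of Monomials}\label{sec:4}

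In this section we interpret $\nu_X(a)$ as a number of critical points
and prove Theorem \ref{th-B} (i). We assume that $G_X$ is finite and
$k=\dim X\geq1$. Then $0\in\CA(X)$, because $X$ is not compact. For
$a\in\ZZ^d\setminus\{0\}$ consider the morphism
\begin{equation}
\psi_a:\Lambda_X\longrightarrow\CC^*\times(Y/\CC a),\qquad
(z,r)\longmapsto(z^a,\ r\bmod\CC a).
\end{equation}
Both sides have dimension $d$. So a general fiber of $\psi_a$ is finite,
possibly empty, and avoids any given proper closed subset of $\Lambda_X$.

\begin{proposition}\label{prop:deg}
If $a\in\ZZ^d\setminus\CA(X)$, then a general fiber of $\psi_a$ has
exactly $\nu_X(a)$ points.
\end{proposition}

\begin{proof}
It is enough to count the points in $q^{-1}(Y_0)$. Note that $Y_0$ is
disjoint from $\CA(X)$. By Proposition \ref{prop:norm}, the common zero
set of the coefficients of $\Psi_a$ has codimension at least two in $Y$.
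For general $\rho\in Y$ the line $\ell=\{\rho+sa\mid s\in\CC\}$ therefore
misses this set, and $\ell\setminus Y_0$ is finite. Fix such a $\rho$.

The polynomial $s\mapsto\Psi_a(t,\rho+sa)$ has degree at most $\nu_X(a)$,
and its coefficient of $s^{\nu_X(a)}$ is $\Psi_a(t,a)$. The latter is a
non-zero polynomial in $t$. Indeed, its coefficient of $t^N$ is a product
of numbers $\pair{v}{a}$ with $m_v>0$, and these are non-zero by Theorem
\ref{thm:arr}. Moreover each point of $\ell\setminus Y_0$ is a root for
only finitely many $t$. Hence for general $t$ there are exactly
$\nu_X(a)$ roots, counted with multiplicity, and they all lie in
$\ell\cap Y_0$.

By \eqref{eq:prod} and \eqref{eq:Psi}, this is the number of zeros of
$z^a-t$ on the smooth curve $q^{-1}(\ell\cap Y_0)$, counted with
multiplicity. For general $t$ these zeros are simple. They are the points
of $q^{-1}(Y_0)$ in the fiber of $\psi_a$ over $(t,\rho\bmod\CC a)$.
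\end{proof}

We shall use the following formula.

\begin{theorem}[Franecki--Kapranov \cite{FK00}, Huh \cite{Huh13}]
\label{thm:FK}
Let $Z\subset T$ be a smooth closed subvariety of pure dimension $j$. For
general $\rho\in Y$, the restriction of $\omega_{\rho}$ to $Z$ has exactly
$(-1)^j\chi(Z)$ zeros.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th-B} (i)]
A general $t$ is a regular value of $z^a|_X$. Then
$X_t=X\cap\{z^a=t\}$ is smooth of pure dimension $k-1$, and its conormal
space at $z$ is the direct sum of that of $X$ and $\CC a$. So $z$ is a
zero of $\omega_{\rho}|_{X_t}$ if and only if $(z,\rho+sa)\in\Lambda_X$
for some $s\in\CC$, and this $s$ is unique. The zeros are therefore in
bijection with the fiber of $\psi_a$ over $(t,\rho\bmod\CC a)$. Now apply
Proposition \ref{prop:deg} and Theorem \ref{thm:FK}.
\end{proof}

\section{Effective Bounds}\label{sec:5}

In this section we bound $\nu_X$ from above and prove Theorem \ref{th-B}
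(ii). We keep the assumptions that $G_X$ is finite and $k\geq1$, and $X$
may be singular.

\begin{lemma}\label{lem:isol}
Let $a\in\ZZ^d\setminus\CA(X)$, let $U\subset X_{\rm reg}$ be a non-empty
Zariski open set, and let $(t,\rho)$ be general. Then exactly $\nu_X(a)$
points $z\in U$ satisfy $z^a=t$ and have a non-zero conormal vector in the
plane $\CC\rho+\CC a$.
\end{lemma}

\begin{proof}
As $t$ is a regular value of $z^a|_U$, the vector $a$ is not conormal at
such a point. So the condition says that $(z,\rho+sa)\in\Lambda_X^{\circ}$
for a unique $s$. A general fiber of $\psi_a$ lies over $U$, and
Proposition \ref{prop:deg} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-B} (ii)]
After renumbering, $z_1,\ldots,z_k$ are algebraically independent on $X$.
For $j>k$ let $g_j$ be the irreducible polynomial relating
$z_1,\ldots,z_k,z_j$ on $X$. Its degree is at most $D$, since linear
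projections do not increase the degree. On a non-empty Zariski open set
$U\subset X_{\rm reg}$, the $d-k$ vectors $\lgrad g_j$ form a basis of the
conormal space.

The points of Lemma \ref{lem:isol} are those of $U\cap\{z^a=t\}$ at which
the images of these vectors in $Y/(\CC\rho+\CC a)$ are linearly dependent.
They are thus isolated common zeros, on $X\cap\{z^a=t\}$, of a family of
minors of degree at most $(d-k)D$. The variety $X\cap\{z^a=t\}$ has
dimension $k-1$ and degree at most $D\|a\|_1$. By the B\'ezout inequality
(see \cite[Section 12.3]{Ful98}) we get
\begin{equation}\label{eq:bez}
\nu_X(a)\leq D\,\|a\|_1\,((d-k)D)^{k-1}=\beta\,\|a\|_1 .
\end{equation}
Both sides are continuous and positively homogeneous in $a$, so
\eqref{eq:bez} holds on the whole of $\RR^d$.

Taking $a=e_i$ and using \eqref{eq:nu2}, we obtain
$\sum_vm_v(\pm v_i)_+\leq\beta$. This gives $\|v\|_{\infty}\leq\beta$
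whenever $m_v>0$, and also $\sum_vm_v\|v\|_1\leq2d\beta$. On the other
hand, for a constant $c_d>0$, the norms of any $\mu$ distinct non-zero
vectors of $\ZZ^d$ add up to at least $c_d\,\mu^{1+1/d}$. The bound on the
number of hyperplanes follows.
\end{proof}

For hypersurfaces there is a finer bound. For a $d$-dimensional lattice
polytope $\Delta\subset\RR^d$ set
\begin{equation}
\nu_{\Delta}(a):=\frac12\sum_F\Vol(F)\,|\pair{a}{v_F}|,
\end{equation}
where $F$ runs over the facets, $v_F$ is the primitive inner normal, and
$\Vol$ is the lattice volume for which a unimodular simplex has volume
$1$. This is the normalized mixed volume of $d-1$ copies of $\Delta$ and
the segment $[0,a]$. For primitive $a$ it is also the lattice volume of
the image of $\Delta$ in $\RR^d/\RR a$. Note that an irreducible
hypersurface in $T$ has finite stabilizer if and only if its Newton
polytope is $d$-dimensional.

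\begin{proposition}\label{prop:newton}
Let $X=\{Q=0\}\subset T$ for an irreducible Laurent polynomial $Q$ with
$d$-dimensional Newton polytope $\Delta$. Then $\nu_X\leq\nu_{\Delta}$ on
$\RR^d$. If the coefficients of $Q$ are very general, then equality holds
and $\CA(X)=\bigcup_Fv_F^{\perp}$.
\end{proposition}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_{d-2}$ be linear forms defining
$\CC\rho+\CC a$. The points of Lemma \ref{lem:isol} are isolated solutions
in $T$ of the system
\begin{equation}
Q=\lambda_1(\lgrad Q)=\cdots=\lambda_{d-2}(\lgrad Q)=z^a-t=0.
\end{equation}
The first $d-1$ equations are supported in $\Delta$. By Bernstein's
theorem \cite{Ber75}, the number of isolated solutions is at most the
mixed volume $\nu_{\Delta}(a)$. The inequality extends to $\RR^d$ as
before.

Now let $a$ be primitive and $Q$ general, so that $X$ is smooth. The set
$\{z^a=t\}$ is a torus of dimension $d-1$. The restriction of $Q$ to it
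has general coefficients, and its Newton polytope is the image of
$\Delta$. By the formula of Kouchnirenko \cite{Kou76}, its zero set has
Euler characteristic $(-1)^{d-2}\nu_{\Delta}(a)$. For very general $Q$
this holds for all primitive $a$. Hence $\nu_X=\nu_{\Delta}$ by Theorem
\ref{th-B} (i), and it remains to compare the sets where the two functions
are not differentiable.
\end{proof}

The last assertion agrees with the result of \cite{Gil22} for generic
denominators.

\begin{example}\label{ex:2}
For $D\geq2$ consider the polynomial of degree $D$
\begin{equation}
Q=1+z_1+\sum_{i=1}^{d-1}z_i^{D-1}z_{i+1}.
\end{equation}
Its $d+1$ exponents are affinely independent. By rescaling $Q$ and the
variables, which does not change $\CA(X)$, we can give it any non-zero
coefficients. So the last assertion of Proposition \ref{prop:newton}
applies. The facet opposite to $e_1$ has the primitive normal
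$(1,1-D,\ldots,(1-D)^{d-1})$. Thus the bound $D^{d-1}$ on the normal
vectors cannot be lowered below $(D-1)^{d-1}$.

Next, B\'ar\'any and Larman \cite{BL98} proved that for large $R$ the
convex hull of the lattice points in the ball of radius $R$ about the
origin has at least ${\rm const}\cdot R^{d(d-1)/(d+1)}$ facets. A translate
of it is the Newton polytope of a very general polynomial of degree $O(R)$.
By Proposition \ref{prop:newton}, the order $D^{d(d-1)/(d+1)}$ for the
number of hyperplanes is attained as well.
\end{example}

\section{Deformations of Cauchy Integrals for Arbitrary Rational
Functions}\label{sec:6}

In this section we prove Theorem \ref{th-C}. Instead of stratifying $V$,
we apply the previous results to its complement. We identify $M$ with the
smooth irreducible closed hypersurface
\begin{equation}
X_Q:=\{(z,y)\in T\times\CC^*\mid y=Q(z)\}
\end{equation}
of a torus of dimension $d+1$. Set $g:=\lgrad Q/Q:M\to\CC^d$. The conormal
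line of $X_Q$ at $z\in M$ consists of the vectors $(sg(z),-s)$ with
$s\in\CC$.

\begin{definition}
For $r\in\RR^d\setminus\{0\}$, a sequence $z^{(l)}\in M$ is called
$r$-stationary if there are complex numbers $s_l\to0$ such that
$s_l\,g(z^{(l)})\to r$. We denote by $Z_r\subset T$ the set of the limits
of the $r$-stationary sequences which converge in $T$.
\end{definition}

Since $g$ is unbounded along such a sequence, we have $Z_r\subset V$.

\begin{proposition}\label{prop:stat}
Assume that $\deg Q\leq D$ and that $r$ satisfies \eqref{eq:nonres}. Then
every $r$-stationary sequence is relatively compact in $T$, and $Z_r$ is
finite.
\end{proposition}

\begin{proof}
Let $\Sigma_j\subset\RR^j$ be the standard unimodular simplex. The Newton
polytope $\Delta$ of $Q$ lies in $D\Sigma_d$.

First assume that $\dim\Delta<d$. Choose $d$ affinely independent lattice
points of $D\Sigma_d$ whose affine span contains $\Delta$. The maximal
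minors of their differences give a non-zero normal vector $v\in\ZZ^d$ of
this span. Each $|v_i|$ is the lattice volume of a simplex contained in
$D\Sigma_{d-1}$, so $\|v\|_{\infty}\leq D^{d-1}$. As $Q$ is weighted
homogeneous for $v$, the function $\pair{v}{g}$ is constant. An
$r$-stationary sequence would then give $\pair{v}{r}=0$. By
\eqref{eq:nonres} there is no such sequence.

Now assume that $\dim\Delta=d$. The Newton polytope $\Delta'$ of $y-Q$ is
a pyramid of height one over $\Delta$, so $X_Q$ has finite stabilizer. For
$i\leq d$, the image of $\Delta'$ in $\RR^{d+1}/\RR e_i$ lies in a pyramid
of height one over $D\Sigma_{d-1}$. By Proposition \ref{prop:newton},
\begin{equation}
\nu_{X_Q}(e_i)\leq D^{d-1}\qquad(1\leq i\leq d).
\end{equation}
By \eqref{eq:nu2}, every primitive vector $(v,v_0)\in\ZZ^d\times\ZZ$ of
positive multiplicity for $X_Q$ therefore satisfies
$\|v\|_{\infty}\leq D^{d-1}$.

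Consider the monic polynomials $\Phi_{\pm e_i}$ ($1\leq i\leq d$) of $X_Q$.
By Proposition \ref{prop:norm}, their coefficients have poles only along
those hyperplanes $(v,v_0)^{\perp}$ of positive multiplicity for which
$v\neq0$. By \eqref{eq:nonres}, the point $(r,0)$ lies on none of them. So
these coefficients are regular near $(r,0)$. For an $r$-stationary
sequence and large $l$, we get from \eqref{eq:prod} by continuity
\begin{equation}
\Phi_{\pm e_i}\Bigl(\bigl(z_i^{(l)}\bigr)^{\pm1},\
\bigl(s_l\,g(z^{(l)}),-s_l\bigr)\Bigr)=0.
\end{equation}
Hence the numbers $(z_i^{(l)})^{\pm1}$ are bounded. Moreover the $i$-th
coordinate of any limit is a root of the fixed monic polynomial
$\Phi_{e_i}(t,(r,0))$, and so $Z_r$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-C}]
Endow $M$ with the metric $\sum_i|dz_i/z_i|^2+|dQ/Q|^2$. It dominates the
metric of $T$, and it is complete because $X_Q$ is closed in
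$T\times\CC^*$. The norm of $dh_r$ at $z\in M$ is the distance from $(r,0)$
to the conormal line of $X_Q$, that is,
\begin{equation}\label{eq:grad}
\|dh_r(z)\|^2=\min_{s\in\CC}\bigl(\|r-sg(z)\|^2+|s|^2\bigr).
\end{equation}
Thus a sequence along which $\|dh_r\|\to0$ is $r$-stationary.

For $\delta>0$ set $B_{\delta}=\bigcup_{p\in Z_r}B(p,\delta)$. After
shrinking $\varrho$, we may assume that $h_r$ does not take the value $b$
on the closure of $B(p,\varrho)$ for any $p\in Z_r$ with $h_r(p)\neq b$. By
Proposition \ref{prop:stat} and \eqref{eq:grad}, there exists $\kappa>0$
such that $\|dh_r\|\geq\kappa$ on $M\setminus B_{\varrho/4}$. Take a smooth
function $\varphi:T\to[0,1]$ which is $0$ on $B_{\varrho/3}$ and $1$ outside
$B_{\varrho/2}$, and set
\begin{equation}
\xi:=-\varphi\,\frac{{\rm grad}\,h_r}{\|{\rm grad}\,h_r\|^2}.
\end{equation}
This smooth vector field on $M$ has length at most $1/\kappa$, so its flow
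exists for all times. Along the flow $h_r$ decreases at the rate $\varphi$.

Choose $\e>0$ so that $2\e/\kappa<\varrho/2$ and so that the balls
$B(p,\varrho)$ with $h_r(p)\neq b$ do not meet $\{|h_r-b|\leq\e\}$. Follow a
point of $M\cap\{h_r\leq b+\e\}$ for the time $2\e$. If its trajectory avoids
$B_{\varrho/2}$, then it ends in $\{h_r\leq b-\e\}$. Otherwise it ends in
some ball $B(p,\varrho)$, because its length is less than $\varrho/2$. If
$h_r(p)\neq b$, the final height is at most $b+\e$ and lies outside
$[b-\e,b+\e]$, so it is less than $b-\e$. In all cases the end point belongs
to the set \eqref{eq:target}.
\end{proof}

\begin{remark}
At $p\in Z_r$ the covector $\omega_r$ is a limit of conormal vectors of the
level sets of $Q$. By Brian\c{c}on--Maisonobe--Merle \cite{BMM94} and
Parusi\'nski \cite{Par93}, every Whitney stratification of the pair $(T,V)$
satisfies Thom's condition $a_Q$. So $\omega_r$ vanishes on the tangent space
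of the stratum through $p$. The points of $Z_r$ are thus ordinary critical
points of $h_r$ for every such stratification.
\end{remark}

Finally we return to the integral \eqref{eq:cauchy}. As in \cite{BMP22}, a
deformation of this kind localizes it. Let $b\in[-\infty,\infty)$ be the
infimum of $\max_{\gamma}h_r$ over all cycles $\gamma$ homologous to $\Gamma$
in $M$.

\begin{corollary}\label{cor:coeff}
In the situation of Theorem \ref{th-C}, let $\|r\|=1$. If $b=-\infty$, then
$\|n\|^{-1}\log|c_n|\to-\infty$ as $\|n\|\to\infty$ and $n/\|n\|\to r$.
Otherwise $b$ is the height of a point of $Z_r$. In that case, for any
$\varrho>0$ there exist $\eta>0$ and chains $\gamma_p$ in $M\cap B(p,\varrho)$
such that
\begin{equation}
c_n=\sum_{p\in Z_r,\ h_r(p)=b}\frac{1}{(2\pi\sqrt{-1})^d}
\int_{\gamma_p}z^{-n}\,\frac{P}{Q}\,\frac{dz_1\cdots dz_d}{z_1\cdots z_d}
+O\bigl(e^{(b-\eta)\|n\|}\bigr)
\end{equation}
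uniformly for $n/\|n\|$ in a neighborhood of $r$.
\end{corollary}

\begin{proof}
We have $|z^{-n}|=\exp(\|n\|\,h_{n/\|n\|}(z))$, and $h_{n/\|n\|}$ tends to
$h_r$ uniformly on compact sets as $n/\|n\|\to r$. If $b=-\infty$, it suffices
to integrate over cycles of arbitrarily low height.

Let $b$ be finite and take $\e$ as in Theorem \ref{th-C}. Some cycle
homologous to $\Gamma$ lies in $\{h_r\leq b+\e\}$, and hence another one lies in
the set \eqref{eq:target}. By the definition of $b$, the union of balls in
\eqref{eq:target} is not empty. After a subdivision, this cycle is the sum of
chains $\gamma_p$ in the balls and a chain in $\{h_r<b-\e/2\}$. The integral
over the last chain satisfies the required estimate with $\eta=\e/4$.
\end{proof}

\end{document}
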